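\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Haar measure on groups definable in o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group definable in an o-minimal field, and let $X$ be a non-empty definable subset of a definably compact subset of $G$. We prove that some left invariant, finitely additive measure on the definable subsets of $G$ gives $X$ measure $1$. In particular, every definable group is definably amenable for compact sets, which Hrushovski, Peterzil and Pillay had proved under a hypothesis on volumes. We also answer their question on volumes positively for affine maps, and for maps with finite derivative.
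\end{abstract}

\section{Introduction}

Fix an o-minimal field $R$, that is, an o-minimal structure expanding a real closed field, and a group $G$ definable in $R$. A subset of $G$ is \emph{bounded} if it lies in a definably compact set. Hrushovski, Peterzil and Pillay \cite[Section 5]{nip} call $G$ \emph{definably amenable for compact sets} if every bounded definable $X\subseteq G$ with non-empty interior has measure $1$ for some finitely additive, translation invariant, $[0,\infty]$-valued measure on the bounded definable subsets of $G$. This is the definable counterpart of the existence of Haar measure. They show that every $G$ has this property if the following question, which they leave open, has a positive answer for $R$. Does every bounded definable $X\subseteq R^d$ with non-empty interior have measure $1$ for some finitely additive measure that is invariant under all definable diffeomorphisms with Jacobian determinant $\pm1$?

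By a theorem of Tarski, the only obstruction to such measures is a paradoxical decomposition of $X$, and a given decomposition is a first-order matter. So the measures exist if $R$ satisfies the sentences true in all expansions of the real field. Not every o-minimal field does, by Lipshitz and Robinson \cite{lr} and Hrushovski and Peterzil \cite{hp}.

Several partial results are known for arbitrary $R$. The case $X=G$, with $G$ definably compact, is a main theorem of \cite{nip}. Conversano and Pillay \cite{cp} determine which groups carry an invariant probability measure. Berarducci and Otero \cite{bo} measure a definable subset of the finite part of $R^d$ by the Lebesgue measure of its standard part, and Ma\v{r}\'ikov\'a \cite{real} proves that this measure is invariant. Rescaling their measure does not suffice in general. For infinitesimal $s>0$, the set $\{(x,y): s<x<1,\ 0<xy<s\}$ contains infinitely many disjoint rectangles of area $s/2$, but no axis-parallel rectangle of area greater than $s$. Ma\v{r}\'ikov\'a and Shiota \cite{ms} construct an invariant measure that is positive on such sets. Its values lie in a semiring in which a set of this kind has the same measure as two copies of itself, so it does not exclude paradoxical decompositions.

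In this paper we prove the statement about groups with no hypothesis on $R$, and for sets of any dimension. \emph{Every non-empty bounded definable subset of a definable group has measure $1$ for some left invariant, finitely additive measure} (Theorem \ref{main}). In particular, no non-empty definable subset of a definably compact group is definably paradoxical. Boundedness cannot be dropped, since $\SL_2(R)$ has no invariant probability measure \cite{nip,cp}.

We also answer the question on volumes positively for two classes of maps: all affine maps of determinant $\pm1$ (Corollary \ref{affine}), and all volume preserving definable maps whose derivative is bounded by a natural number (Theorem \ref{lipschitz}). We do not settle that question for arbitrary definable maps.

The proof counts scales. In Section 4 we cut a definable set into curved boxes, boundedly many for each dyadic choice of side lengths. We show that boxes of nearly maximal volume can overlap substantially only if their side lengths are comparable. In Section 5 we deduce that, given finitely many linear maps, there is a box $B\subseteq X$ such that the part of $X$ reached from $B$ in $k$ steps grows at an arbitrarily small exponential rate. This holds even when the maps generate a free group, because their products have only polynomially many singular values, up to a factor $2$. Section 6 reduces arbitrary groups to the linear case.

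The use of boxes of nearly maximal volume is suggested by \cite[Section 5]{ms}. That slow growth excludes paradoxes is classical, see Rosenblatt \cite{ro}. Our comparison of the mass in an ellipsoid with a power of its volume is familiar from harmonic analysis, see Oberlin \cite{ob}.

\section{Notation and conventions}

Definable means definable in $R$ with parameters. A measure on an elementary extension of $R$ restricts to one on $R$, so we assume that $R$ is $(2^{\aleph_0})^+$-saturated. We write $V$ for the convex hull of $\mathbb Q$ in $R$, $\pi\colon V\to\mathbb R$ for the standard part map, and $I$ for the interval $(0,1)$ of $R$.

The letters $\delta,\epsilon,q$ denote positive rationals, and $C$ denotes a natural number that may change from line to line. For $a,b\in R^{\ge0}$ we write $a\preceq b$ if $a\le Cb$ for some $C$. Vectors have the euclidean norm and matrices the operator norm. We put
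$$\langle g\rangle=\max(\|g\|,\|g^{-1}\|),\qquad \SL_d^{\pm}=\{g\in\GL_d(R):\det g=\pm1\}.$$

A statement about points of $R^d$ holds \emph{almost everywhere} (a.e.) if it fails only on a set of dimension $<d$. Definable maps are $C^2$ a.e., and definable injections preserve dimension. We write $D\phi$ for the derivative of $\phi$ and $J\phi=|\det D\phi|$. An \emph{isomorphism} is a definable bijection $\phi$ between subsets of $R^d$, taken up to sets of dimension $<d$, with $J\phi=1$ a.e. A \emph{measure} is a finitely additive map from definable sets to $[0,\infty]$.

Let $\mathcal G$ be a collection of definable bijections between subsets of a definable set $Z$. Assume that $\mathcal G$ contains the identity and is closed under inverses, restriction and composition. A definable $X\subseteq Z$ is \emph{paradoxical} for $\mathcal G$ if there are $m\ge1$ and finitely many $\phi_i\in\mathcal G$, with domains $A_i$, such that
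\begin{equation}\label{paradox}
\sum_i 1_{A_i}=(m+1)1_X,\qquad \sum_i 1_{\phi_i A_i}\le m\,1_X .
\end{equation}
Tarski's theorem \cite[Theorem 9.1]{wagon}, applied to the monoid of definable equidecomposability types, gives the following.

\begin{fact}\label{tarski}
If $X$ is not paradoxical for $\mathcal G$, then there is a $\mathcal G$-invariant measure $\mu$ on the definable subsets of $Z$ with $\mu X=1$. If $Z=R^d$ and \eqref{paradox} cannot even hold a.e., then $\mu$ can be taken to vanish on sets of dimension $<d$.
\end{fact}

\section{The measures $\nu_v$}

In this section we define, for each $v\in R^{>0}$, a measure that records volume in units of $v$. For definable $U\subseteq V^d$, let $\lambda U$ be the Lebesgue measure of $\pi U$. The next fact is from \cite{bo} and \cite[Theorems 4.3 and 6.5]{real}. The differentiability in (b) comes from the o-minimality of the structure induced on $\mathbb R$.

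\begin{fact}\label{st}
\begin{itemize}
\item[(a)] The map $\lambda$ is finitely additive, vanishes on sets of dimension $<d$, and is invariant under isomorphisms between subsets of $V^d$.
\item[(b)] If $f\colon I^d\to V^n$ is definable, then there are an open cube $O\subseteq\mathbb R^d$ and a $C^d$-map $\bar f\colon O\to\mathbb R^n$ such that $u\in I^d$ and $\pi f(u)=\bar f(\pi u)$ whenever $\pi u\in O$.
\end{itemize}
\end{fact}

\begin{definition}
For definable $A\subseteq R^d$ and $v\in R^{>0}$, let $\nu_vA$ be the supremum of $\lambda U$ over all definable $U\subseteq V^{d+1}$ that are isomorphic to a subset of $A\times(0,1/v)$.
\end{definition}

\begin{lemma}\label{nu}
The map $\nu_v$ is a measure. It is invariant under isomorphisms and vanishes on sets of dimension $<d$. If $U\subseteq I^d$, $a,b\in V^{\ge0}$, and $\gamma\colon U\to R^d$ is a definable injection with $av\le J\gamma\le bv$ a.e., then
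$$\pi(a)\,\lambda U\le\nu_v(\gamma U)\le\pi(b)\,\lambda U .$$
\end{lemma}

\begin{proof}
Two subsets of $V^{d+1}$ as in the definition can be made disjoint by a translation, and one that witnesses a union can be split in two. This gives additivity. Invariance and vanishing are clear. The map $(u,y)\mapsto(\gamma u,\,y/J\gamma(u))$ is an isomorphism from
$$\{(u,y):u\in U,\ 0<y<J\gamma(u)/v\}$$
onto $\gamma U\times(0,1/v)$. By Fact \ref{st}(a), the former set has $\lambda$-measure $\nu_v(\gamma U)$.
\end{proof}

\begin{lemma}\label{lines}
Let $U\subseteq I^d$ and $f\colon U\to[0,1]$ range over definable families. There is $C$ such that the following hold for all members of the families and all $\delta$.
\begin{itemize}
\item[(a)] Outside a definable set of $\lambda$-measure at most $C\delta$, the partial derivatives of $f$ are bounded by $1/\delta$.
\item[(b)] If $U$ contains no cube of side $\delta$, then $\lambda U\le C\delta$.
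\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a definable $E\subseteq I^d$ meets each line parallel to the basis vector $e_j$ in at most $C$ points and intervals, each of length at most $\delta$. Stacking these intervals shows that $E$ is isomorphic to a subset of $I^{d-1}\times(0,C\delta)$. So $\lambda E\le C\delta$.

By uniform finiteness and the mean value theorem, this applies to the set where $f$ is $C^1$ and $|\partial_jf|>1/\delta$. This proves (a). For (b), put $U_0=U$ and $U_j=\{u:u+[0,\delta]e_j\subseteq U_{j-1}\}$. Then $U_d=\emptyset$, and the observation applies to each $U_{j-1}\setminus U_j$.
\end{proof}

\section{Cutting definable sets into boxes}

A \emph{shape} is a tuple $t\in(R^{>0})^d$. We write $|t|=t_1\cdots t_d$, and $t\xi=(t_1\xi_1,\dots,t_d\xi_d)$ for $\xi\in R^d$. The entries of $t$ in decreasing order are $t_1^*\ge\dots\ge t_d^*$. For shapes $t,w$ we put
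$$\Delta(t,w)=\max_i\max(t_i^*/w_i^*,\ w_i^*/t_i^*).$$
We fix $\Lambda\subseteq R^{>0}$ such that the intervals $(s,2s]$, $s\in\Lambda$, partition $R^{>0}$. It is obtained by choosing one set $2^{\mathbb Z}s$ in each archimedean class. For $r\in\mathbb N$, at most $d!(2r+1)^d$ shapes $t\in\Lambda^d$ satisfy $\Delta(t,w)\le2^r$.

\begin{definition}
Let $N\ge1$ be a natural number and $U\subseteq I^d$. A definable injection $\gamma\colon U\to R^d$ is an \emph{$N$-chart of shape $t$} if a.e.
$$N^{-1}\|t\xi\|\le\|D\gamma(u)\xi\|\le N\|t\xi\|\quad\text{for all }\xi\in R^d .$$
It is an \emph{$N$-box} if moreover $U=I^d$.
\end{definition}

Such a chart satisfies $N^{-d}|t|\le J\gamma\le N^d|t|$ a.e.

\begin{definition}
An \emph{$N$-system} on a bounded definable $Y\subseteq R^d$ consists of bounded definable functions $h_1,\dots,h_d\colon Y\times(R^{>0})^d\to R^{>0}$ and a definable map $z\colon Y\times(R^{>0})^d\to I^d$ with the following properties.
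\begin{itemize}
\item[(a)] The value $h_i(x,t)$ depends only on $x$ and $t_{i+1},\dots,t_d$.
\item[(b)] For every shape $t$, the set
$$Y_t=\{x\in Y:\ t_i<h_i(x,t)\le2t_i\text{ for }i=1,\dots,d\}$$
is, up to a set of dimension $<d$, the union of the images of at most $N$ many $N$-boxes $\beta\colon I^d\to Y_t$ of shape $t$, each satisfying $z(\beta u,t)=u$.
\end{itemize}
Given a system, $v(Y)$ is the supremum of $|t|$ over all $t$ such that $Y_t$ has non-empty interior, or $0$ if there is no such $t$. We also put
$$Y[w,r]=\bigcup\{Y_t:\ t\in\Lambda^d,\ \Delta(t,w)\le2^r\}.$$
\end{definition}

By (a), the sets $Y_t$ with $t\in\Lambda^d$ partition $Y$. By Lemma \ref{nu}, if $v(Y)\preceq v$, then
\begin{equation}\label{count}
\nu_vY[w,r]\le d!\,(2r+1)^dN^{d+1}\,\pi(v(Y)/v).
\end{equation}
Systems are obtained from the following form of Paw\l ucki's Lipschitz cell decomposition \cite{pa}.

\begin{fact}\label{cells}
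Up to a set of dimension $<d$, a bounded definable subset of $R^d$ is a finite disjoint union of sets which, after an orthogonal change of coordinates, have the form
$$\{(x',x_d):x'\in\Omega,\ \varphi(x')<x_d<\psi(x')\}.$$
Here $\Omega\subseteq R^{d-1}$ is open and definable, and $\varphi<\psi$ are definable $C^1$-functions whose derivatives are bounded by a natural number depending only on $d$.
\end{fact}

\begin{lemma}\label{systems}
For every definable family of bounded subsets of $R^d$ there is $N$ such that its members carry $N$-systems, definable uniformly in the parameter.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By saturation and definable choice, Fact \ref{cells} holds uniformly in the family. On one of its pieces put $h_d=\psi-\varphi$ and $z_d=(x_d-\varphi)/h_d$. Apply the inductive assumption to the family of sets
$$\Omega_s=\{x'\in\Omega:s<h_d(x')\le2s\}.$$
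For $x'\in\Omega_{t_d}$ and $i<d$, take $h_i$ and $z_i$ from the system on $\Omega_{t_d}$. Wherever they have not yet been defined, put $h_i=1$ and $z_i=1/2$. A box $\beta'$ of shape $(t_1,\dots,t_{d-1})$ in $\Omega_{t_d}$ gives the map
$$\beta(u',u_d)=\big(\beta'u',\ \varphi(\beta'u')+u_d\,h_d(\beta'u')\big).$$
This is a box of shape $t$ with a uniform constant, because $t_d<h_d\le2t_d$ and the derivatives of $\varphi$ and $h_d$ are uniformly finite.
\end{proof}

The partition into the sets $Y_t$ is infinite and not definable, so a chart of positive measure could in principle meet each of them in a null set. The next lemma excludes this for charts of large volume.

\begin{lemma}\label{exhaust}
Let $Y$ carry a system, let $w$ be a shape, and let $M\in R^{\ge1}$ satisfy $v(Y)\preceq M|w|$. Let $U\subseteq I^d$, and let $\gamma\colon U\to Y$ be a definable injection such that, for some $C$, a.e. $\|w\xi\|\le C\|D\gamma(u)\xi\|$ for all $\xi$.
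\begin{itemize}
\item[(a)] If $\lambda U>0$ and $J\gamma\ge b>0$ a.e., then $b\preceq M^q\,v(Y)$ for every $q$.
\item[(b)] If $M=1$, then for every $\delta$, finitely many sets $\gamma^{-1}Y_t$ with $t\in\Lambda^d$ cover $U$ up to a set of $\lambda$-measure at most $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $q\le1$. Fix $\delta$, an index $k\in\{1,\dots,d\}$, and $t_{k+1},\dots,t_d\in\Lambda$. Let $U'$ be the set of $u\in U$ with $t_i<h_i(\gamma u,t)\le2t_i$ for all $i>k$. For $(u,\theta)\in U'\times(1,2)^k$ define a shape $\tau=\tau(u,\theta)$ by downward recursion:
$$\tau_i=t_i\ \text{ for }i>k,\qquad \tau_i=h_i(\gamma u,\tau)/\theta_i\ \text{ for }i\le k .$$
Then $\gamma u\in Y_\tau$. For $s\in(R^{>0})^k$ put
$$\zeta(u,s)=z(\gamma u,s,t_{k+1},\dots,t_d),\qquad Z(u,\theta)=\zeta(u,\tau_1,\dots,\tau_k).$$
Fix $s$ for the moment. Near almost every $u$ with $\gamma u\in Y_{(s,t_{k+1},\dots,t_d)}$, we have $\gamma=\beta\circ\zeta(\cdot,s)$ for a box $\beta$ of that shape. The map $(u,\theta)\mapsto(u,\tau_1,\dots,\tau_k)$ is injective. Hence, for almost every $(u,\theta)$, the maps $\tau$ and $\zeta$ are $C^1$ at the points in question, and $A=\partial_u\zeta(u,\tau_1,\dots,\tau_k)$ satisfies
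\begin{equation}\label{A}
|\tau|\le v(Y),\qquad \|w\xi\|\preceq\|\tau(A\xi)\|,\qquad J\gamma\preceq|\tau|\,\|A\|^d .
\end{equation}

Put $\alpha=q/(2d^2)$ and $f_{ij}=\tau_i^\alpha/(\tau_i^\alpha+w_j^\alpha)$. By Lemma \ref{lines}(a), outside a set $E\subseteq U'\times(1,2)^k$ with $\lambda E\le\delta$, the derivatives of $Z$ and of all $f_{ij}$ are bounded by a natural number, and \eqref{A} holds. We work at a point outside $E$. The constants implicit in $\preceq$ do not depend on this point. Let
$$L=1+\max_{i\le k}\|\nabla\tau_i\|/\tau_i ,\qquad\Delta=\Delta(\tau,w),$$
where the gradient is taken in $(u,\theta)$.

\medskip\noindent\emph{Claim 1.} $\|A\|\preceq L^d$.

Let $S$ be the matrix with entries $\tau_j\,\partial\zeta_i/\partial s_j$. Let $T_u$ and $T_\theta$ be the matrices with rows $\partial_u\tau_j/\tau_j$ and $\partial_\theta\tau_j/\tau_j$, for $j\le k$. The chain rule gives
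$$\partial_\theta Z=ST_\theta,\qquad \partial_uZ=A+ST_u .$$
The matrix $T_\theta$ is triangular, with diagonal entries $-1/\theta_j$, and its entries are bounded by $L$. So $\|T_\theta^{-1}\|\preceq L^{k-1}$. Hence $\|S\|\preceq L^{k-1}$ and $\|A\|\preceq L^k$.

\medskip\noindent\emph{Claim 2.} $\Delta\preceq ML^{d^2}$.

Given $i$, choose $\xi\ne0$ supported on the indices of the $i$ largest entries of $w$, such that $A\xi$ vanishes at the indices of the $i-1$ largest entries of $\tau$. By \eqref{A},
$$w_i^*\|\xi\|\le\|w\xi\|\preceq\tau_i^*\|A\|\,\|\xi\|.$$
So $w_i^*/\tau_i^*\preceq L^d$ for every $i$. Since $|\tau|\preceq M|w|$, we also get
$$\frac{\tau_i^*}{w_i^*}=\frac{|\tau|}{|w|}\prod_{j\ne i}\frac{w_j^*}{\tau_j^*}\preceq ML^{d(d-1)}.$$

\noindent\emph{Claim 3.} $L\preceq\Delta^\alpha$.

Given $i\le k$, choose $j$ with $\Delta^{-1}\le\tau_i/w_j\le\Delta$. Then
$$\nabla f_{ij}=\alpha f_{ij}(1-f_{ij})\,\nabla\tau_i/\tau_i,\qquad f_{ij}(1-f_{ij})\ge\Delta^{-\alpha}/4 ,$$
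and the claim follows from $\|\nabla f_{ij}\|\preceq1$.

\medskip
Claims 2 and 3 give $L\preceq M^\alpha L^{1/2}$, so $L\preceq M^{2\alpha}$. By \eqref{A} and Claim 1, $J\gamma\preceq M^q\,v(Y)$. Taking $k=d$ and $\delta<\lambda U$, we obtain (a).

Now let $M=1$. Then $\Delta\preceq1$ outside $E$, so there $h_k(\gamma u,t)=\theta_k\tau_k$ is within a fixed finite factor of some $w_j$. This condition does not involve $\theta$, so it holds on $U'$ outside a set of measure at most $\delta$. Only finitely many intervals $(t_k,2t_k]$ with $t_k\in\Lambda$ contain such values. We obtain (b) by applying this for $k=d,d-1,\dots,1$ in turn, each time to the finitely many tuples $(t_{k+1},\dots,t_d)$ already found and with a small enough $\delta$.
\end{proof}

\begin{proposition}\label{conc}
Let $Y$ carry an $N$-system, let $\gamma\colon U\to Y$ be an $N$-chart of shape $w$, and suppose that $v(Y)\le Nv$ and $|w|\le Nv$. Then, for all $r\in\mathbb N$,
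$$\nu_v\big(\gamma U\setminus Y[w,r]\big)\le C\,N^{3d+1}\,2^{-r/(d+2)} .$$
If the system and $\gamma$ range over definable families, then $C$ depends only on these families.
\end{proposition}

\begin{proof}
If $|w|/v$ is infinitesimal, then $\nu_v(\gamma U)=0$. Otherwise Lemma \ref{exhaust}(b) applies, and by Lemma \ref{nu} the left-hand side is the sum of $\nu_v(\gamma U\cap Y_t)$ over all $t\in\Lambda^d$ with $\Delta(t,w)>2^r$.

Fix $t$ such that $Y_t$ has non-empty interior, and put $\Delta=\Delta(t,w)$. Let $\psi(u)=z(\gamma u,t)$ on $\gamma^{-1}Y_t$. Near almost every point $\gamma=\beta\circ\psi$ for an $N$-box $\beta$ of shape $t$, so $t_i|\partial_j\psi_i|\le N^2w_j$. Let $\delta\le1$. Outside a set of measure $C\delta$ we also have $t_i|\partial_j\psi_i|\le t_i/\delta$, by Lemma \ref{lines}(a). For every permutation $\sigma$,
$$\prod_i\min(t_i,w_{\sigma i})\le\prod_i\min(t_i^*,w_i^*)\le\frac{\max(|t|,|w|)}{\Delta}\le\frac{Nv}{\Delta}.$$
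Expanding the determinant, we find that outside the exceptional set
$$J\gamma\le N^d|t|\,J\psi\le d!\,N^{3d+1}\delta^{-d}\,v/\Delta .$$
On the exceptional set $J\gamma\le N^{d+1}v$ a.e. So Lemma \ref{nu} gives
$$\nu_v(\gamma U\cap Y_t)\le CN^{3d+1}\big(\delta+\delta^{-d}\pi(1/\Delta)\big).$$
Taking the infimum over $\delta$, we get the bound $CN^{3d+1}\pi(1/\Delta)^{1/(d+1)}$. It remains to sum over $t$, using
$$\sum_{j\ge r}d!\,(2j+3)^d\,2^{-j/(d+1)}\le C\,2^{-r/(d+2)}.$$
\end{proof}

\section{Measuring subsets of $R^d$ and invariance under linear maps}

A linear map with infinite entries can change shapes by infinite factors. To control this we need two elementary lemmas. The first is a gap principle. We write $\Sigma^k$ for the set of products of $k$ elements of $\Sigma$.

\begin{lemma}\label{gap}
Let $\Sigma\subseteq\GL_d(R)$ be finite. There is $C$ such that, for each $k$, the set $\Sigma^k$ can be divided into at most $(k+2)^C$ classes, within each of which corresponding singular values differ by a factor of at most $2$.
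\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n\in R$, and consider the positive sums $\sum a_i\xi_i$ with $a_i\in\mathbb Z$ and $|a_i|\le H$. By Cramer's rule, any $n+1$ of them, say $y_0>\dots>y_n$, satisfy a non-trivial linear relation with integer coefficients bounded by $n!H^n$. The first non-zero coefficient shows that $y_j\le H'y_{j+1}$ for some $j$, where $H'=n\cdot n!H^n$. So the sums are covered by $n$ intervals $[y/H',y]$, and hence by $n(1+\log_2H')$ intervals $[y,2y]$.

Let $g\in\Sigma^k$ have singular values $\sigma_1\ge\dots\ge\sigma_d$. The sum of the squares of its $i\times i$ minors lies between $(\sigma_1\cdots\sigma_i)^2$ and $\binom di(\sigma_1\cdots\sigma_i)^2$. This sum is a polynomial of degree at most $2dk$ in the entries of the elements of $\Sigma$, with integer coefficients bounded by $C^{k+1}$. Apply the first paragraph with the $\xi_j$ running through the monomials of degree at most $2dk$. Both $n$ and $\log_2H'$ are bounded by polynomials in $k$, and the lemma follows.
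\end{proof}

\begin{lemma}\label{poly}
Let $\sigma$ be a diagonal matrix with positive diagonal entries, and let $g_1,\dots,g_m\in\sigma^{-1}\Or_d(R)\sigma$ satisfy $\langle g_i\rangle\le r$. Then
$$\langle g_1\cdots g_m\rangle\le3^d(mr)^{d-1}.$$
\end{lemma}

\begin{proof}
We may assume $\sigma_1\ge\dots\ge\sigma_d$. Cut $\{1,\dots,d\}$ into blocks at the places where $\sigma_i/\sigma_{i+1}>mr$. Let $b$ be a positive diagonal matrix with $b_i/b_{i+1}=\min(\sigma_i/\sigma_{i+1},mr)$. Suppose that $g=\sigma^{-1}\kappa\sigma$ with $\kappa$ orthogonal and $\langle g\rangle\le r$, and put $g'=bgb^{-1}$. If $i$ and $j$ lie in the same block, then $g'_{ij}=\kappa_{ij}$. If they lie in different blocks, then
$$|g'_{ij}|\le r\,\frac{b_i}{b_j}\le\frac1m\ \ (i>j),\qquad
|g'_{ij}|\le|\kappa_{ij}|=|(g^{-1})_{ji}|\,\frac{\sigma_j}{\sigma_i}\le\frac1m\ \ (i<j).$$
The block diagonal part of $\kappa$ has norm at most $1$, so $\|g'\|\le1+d/m$. Therefore
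$$\|g_1\cdots g_m\|\le\|b\|\,\|b^{-1}\|\,(1+d/m)^m\le3^d(mr)^{d-1}.$$
The same argument applies to the inverses.
\end{proof}

\begin{theorem}\label{growth}
Let $(X_a)$ be a definable family of subsets of $R^d$, at least one of which has non-empty interior. Suppose that there is a cube $X_*$ such that each $X_a$ lies in $gX_*$ for some $g\in\SL_d^\pm$. Let $\Sigma\subseteq\SL_d^\pm$ be finite, and let $\delta$ be given. Then there are $v$, $a_0$, a definable $B\subseteq X_{a_0}$ with $\nu_vB>0$, and $C$ such that
$$\nu_v(X_a\cap\Sigma^kB)\le Ce^{\delta k}\quad\text{for all $a$ and $k$.}$$
\end{theorem}

\begin{proof}
Choose $\epsilon$ so small that $\epsilon'=12d^4\epsilon$ satisfies $\epsilon'\le1/2$ and $|\Sigma|^{\epsilon'}<e^\delta$. Let $\mathbb B$ be the closed unit ball. For $g\in\GL_d(R)$ put $X_{a,g}=g^{-1}X_a\cap\mathbb B$, and choose $N$-systems on these sets by Lemma \ref{systems}. Consider the definable function
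$$\Phi(a,g)=v(X_{a,g})\,|\det g|^{1-\epsilon}.$$
Applying Lemma \ref{nu} to the boxes in $X_{a,g}$ and to their images under $g$, we get $v(X_{a,g})\le C$ and $v(X_{a,g})|\det g|\le C\operatorname{vol}X_*$. So $\Phi$ is bounded. It is not identically zero, and we choose $(a_0,g_0)$ where it exceeds half its supremum.

Replacing each $X_a$ by $g_0^{-1}X_a$ and $\Sigma$ by $g_0^{-1}\Sigma g_0$ only rescales $v$ in the conclusion. So we may assume $g_0=1$. Put $v=v(X_{a_0,1})$ and $\nu=\nu_v$. Then
\begin{equation}\label{max}
|\det g|\,v(X_{a,g})\le2v\,|\det g|^\epsilon\quad\text{for all $a$ and $g$.}
\end{equation}
Let $\beta\colon I^d\to X_{a_0}\cap\mathbb B$ be an $N$-box whose shape $w$ satisfies $v/2\le|w|\le v$. From now on, the constants $C$ may depend on these choices and on $\Sigma$, but not on $a$.

\medskip\noindent\emph{Claim 1.} There is a cube $U_0\subseteq I^d$ with rational vertices such that $B=\beta U_0$ has the following property. If $g,g'\in\SL_d^\pm$ and $\langle g^{-1}g'\rangle\ge r$, with $r\in\mathbb Q^{>0}$, then
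$$\nu(gB\cap g'B)\le Cr^{-1/d}.$$

\noindent\emph{Proof of Claim 1.} Let $\bar\beta\colon O\to\mathbb R^d$ be as in Fact \ref{st}(b). We first show that $\bar\beta$ maps no non-empty open set into a proper linear subspace. Otherwise there are a rational cube $U$, a unit vector $\xi\in R^d$ and an infinitesimal $s>0$ with $|\xi\cdot\beta|\le s$ on $U$. Let $g$ act as multiplication by $2s$ on $\xi$ and by $2$ on its orthogonal complement. Then $\gamma=g^{-1}\beta$ maps $U$ into $X_{a_0,g}$, and a.e.
$$\|w\eta\|\le2N\|D\gamma(u)\eta\|\ \text{ for all }\eta,\qquad v/s\le C\,J\gamma .$$
By \eqref{max}, $v(X_{a_0,g})\preceq vs^{\epsilon-1}$. Lemma \ref{exhaust}(a), with $M=1/s$ and $q=\epsilon/2$, gives $vs^{\epsilon/2-1}\preceq v(X_{a_0,g})$. This is impossible, as $s$ is infinitesimal.

Let $W_j(u)$ be the span of the partial derivatives of $\bar\beta$ at $u$ of orders $0,\dots,j$. After shrinking $O$, the dimensions of $W_0,\dots,W_d$ are constant and positive. So $W_j=W_{j+1}$ for some $j<d$. Then $W_j(u)$ does not depend on $u$, and it contains $\bar\beta O$. Hence it is all of $\mathbb R^d$.

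Take a closed rational cube $U_0$ with $\pi U_0\subseteq O$. For every real unit vector $\xi$ and every point of $\pi U_0$, some directional derivative of $\xi\cdot\bar\beta$ of order $<d$ is non-zero there. Recall that if $j\ge1$ and $|f^{(j)}|\ge1$ on a real interval, then the set $\{|f|\le s\}$ has length at most $C_js^{1/j}$. By compactness, $\{|\xi\cdot\bar\beta|\le1/r\}\cap\pi U_0$ has Lebesgue measure at most $Cr^{-1/d}$, uniformly in $\xi$. By Lemma \ref{nu},
$$\nu\{x\in B:|\xi\cdot x|\le1/r\}\le Cr^{-1/d}\quad\text{for all unit vectors }\xi\in R^d .$$
Now suppose, by symmetry, that $h=g^{-1}g'$ has norm at least $r$. There is a unit vector $\xi$ with $\|hx\|\ge r|\xi\cdot x|$ for all $x$. Since $B\subseteq\mathbb B$, the set $g'^{-1}(gB\cap g'B)$ lies in the set just estimated. This proves Claim 1.

\medskip\noindent\emph{Claim 2.} Let $T\ge2$ be a natural number. Let $g_1,\dots,g_l\in\SL_d^\pm$, with $l\le T$ and $\langle g_1^{-1}g_i\rangle\le T$ for all $i$. Then
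$$\nu\Big(X_a\cap\bigcup_ig_iB\Big)\le CT^{2d\epsilon}.$$

\noindent\emph{Proof of Claim 2.} The set $Y=g_1^{-1}X_a\cap T\mathbb B$ is the dilate of $X_{a,Tg_1}$ by $T$. Give it the dilated $N$-system. By \eqref{max}, $v(Y)\le2vT^{d\epsilon}$. Since $g_1^{-1}g_iB\subseteq T\mathbb B$, we have to estimate the measure of the union of the sets $Y\cap g_1^{-1}g_iB$. Each of them is the image of an $NT$-chart of shape $w$, and these charts and systems belong to fixed definable families.

Apply Proposition \ref{conc} with $2NT^d$ in place of $N$. For a suitable $r\le C\log T$, each of the sets has measure at most $1/T$ outside $Y[w,r]$. By \eqref{count}, their union has measure at most $1+C(\log T)^dT^{d\epsilon}$. This proves Claim 2.

\medskip\noindent\emph{Claim 3.} Suppose that corresponding singular values of $g_1,\dots,g_l\in\SL_d^\pm$ differ by a factor of at most $2$. Then
$$\nu\Big(X_a\cap\bigcup_ig_iB\Big)\le C\,l^{\epsilon'}.$$

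\noindent\emph{Proof of Claim 3.} As $\nu B<\infty$, we may assume that $l$ exceeds any fixed constant. Let $\sigma$ be the diagonal matrix of singular values of $g_1$. Each $g_i$ has the form $\kappa\sigma b$ with $\kappa\in\Or_d(R)$, $b\in\SL_d^\pm$ and $\langle b\rangle\le2$.

Call $g\in\SL_d^\pm$ \emph{heavy} if $g\beta$ maps some cube of side $1/l$ in $U_0$ into $X_a$. If $g$ is heavy, then $\nu(X_a\cap gB)\ge l^{-d}/C$. If it is not, then $\nu(X_a\cap gB)\le C/l$ by Lemma \ref{lines}(b). So the $g_i$ that are not heavy contribute at most $C$ in total.

Let $Q$ be the set of $\kappa\in\Or_d(R)$ such that $\kappa\sigma b$ is heavy for some $b$ as above. It belongs to a definable family with parameters $a,\sigma,1/l$. So it has at most $C$ definably connected components. Put
$$\varrho(\kappa,\kappa')=\langle\sigma^{-1}\kappa^{-1}\kappa'\sigma\rangle,\qquad m=l^{d+1},\qquad r=m^{2d},\qquad T=4\cdot3^d(mr)^d .$$
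Then $T\le Cl^{6d^3}$, so $T^{2d\epsilon}\le Cl^{\epsilon'}$. Fix a component $Q'$ of $Q$. Choose $\kappa_1,\kappa_2,\ldots\in Q'$, for as long as possible, so that
$$\min_{i\le j}\varrho(\kappa_i,\kappa_{j+1})=r\quad\text{for each }j .$$

Suppose that $m$ points can be chosen, and let $g'_j=\kappa_j\sigma b_j$ be corresponding heavy elements. By Lemma \ref{poly}, $r/4\le\langle g_i'^{-1}g'_j\rangle\le T$ for $i\ne j$. Claim 1 gives
$$\nu\Big(X_a\cap\bigcup_{j\le m}g'_jB\Big)\ge ml^{-d}/C-Cm^2r^{-1/d}=l/C-C .$$
By Claim 2 the left-hand side is at most $Cl^{1/2}$, a contradiction for large $l$.

So the process stops at some $j<m$. The continuous definable function $\min_{i\le j}\varrho(\kappa_i,\cdot)$ takes the value $1$ on $Q'$ and omits the value $r$. Hence it is less than $r$ on all of $Q'$. Any two points of $Q'$ are therefore joined by at most $m$ steps with $\varrho\le r$. By Lemma \ref{poly}, the heavy $g_i=\kappa\sigma b$ with $\kappa\in Q'$ satisfy the hypothesis of Claim 2, and so they contribute at most $Cl^{\epsilon'}$. Summing over the components proves Claim 3.

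\medskip
Finally, apply Claim 3 to each of the classes of Lemma \ref{gap}. We get
$$\nu(X_a\cap\Sigma^kB)\le C(k+2)^C\,|\Sigma|^{\epsilon'k},$$
and the theorem follows from $|\Sigma|^{\epsilon'}<e^\delta$.
\end{proof}

\begin{corollary}\label{affine}
Let $X\subseteq R^d$ be bounded and definable, with non-empty interior. There is a measure $\mu$ on the definable subsets of $R^d$ with $\mu X=1$ that vanishes on sets of dimension $<d$ and is invariant under all affine maps of determinant $\pm1$.
\end{corollary}

\begin{proof}
Sending $A\subseteq R^d$ to the cone $\{(sx,s):x\in A,\ s\in I\}$ turns affine maps into linear ones, so it suffices to treat linear maps. Suppose that \eqref{paradox} holds a.e. for maps $\phi_i\in\SL_d^\pm$, and let $\Sigma$ be the set of these maps. Apply Theorem \ref{growth} to the single set $X$, with $e^\delta<1+1/m$. Then
$$(m+1)\,\nu_v(X\cap\Sigma^kB)=\sum_i\nu_v\big(\phi_i(A_i\cap\Sigma^kB)\big)\le m\,\nu_v(X\cap\Sigma^{k+1}B).$$
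So $\nu_v(X\cap\Sigma^kB)\ge(1+1/m)^k\,\nu_vB$ for all $k$, a contradiction. Now apply Fact \ref{tarski}.
\end{proof}

\section{Measuring definable subsets of groups}

A definable group need not be linear. In this section we cover it by a group whose sets of commutators are linear up to finite ambiguity, and we apply Theorem \ref{growth} along translates of such a set. We use the Lie theory of definable groups from \cite[Section 2]{pps}, and the following theorem of Baro \cite{baro}.

\begin{fact}\label{derived}
The commutator subgroup of a definably connected definable subgroup of $\GL_n(R)$ is definable.
\end{fact}

In the next proof, the construction of $H$ is Chevalley's classical argument on derived algebras. The finite central error is modelled on \cite{central}, and the limiting argument on Peterzil and Steinhorn \cite{ps}.

\begin{lemma}\label{cover}
Let $G$ be a definably connected definable group. There are a definably connected definable subgroup $H\le G\times\SL_n(R)$, with projections $p\colon H\to G$ and $\rho\colon H\to\SL_n(R)$, and a definable $P\subseteq H$ with the following properties.
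\begin{itemize}
\item[(a)] The map $p$ is surjective.
\item[(b)] The set $P$ contains all commutators of $H$ and is closed under inverses and conjugation. The fibers of $\rho$ on $P$ are finite.
\item[(c)] There is a finite subset $F$ of the center of $H$ with $PP\subseteq FP$.
\item[(d)] If $K\subseteq G$ is definably compact, then $\rho(PP\cap p^{-1}K)$ is a bounded set of matrices.
\end{itemize}
\end{lemma}

\begin{proof}
By Ado's theorem, the Lie algebra $\mathfrak g$ of $G$ embeds in some $\mathfrak{sl}_n(R)$. Let $\mathfrak d\subseteq\mathfrak l=\mathfrak g\oplus\mathfrak{sl}_n(R)$ be the graph of the embedding, and put
$$\mathfrak e=[\mathfrak d,\mathfrak d],\qquad \mathfrak a=\{\xi\in\mathfrak l:[\xi,\mathfrak d]\subseteq\mathfrak e\}.$$
Thus $\mathfrak e\subseteq\mathfrak d\subseteq\mathfrak a$. Let $H$ be the identity component of
$$\{x\in G\times\SL_n(R):(\Ad x-1)\mathfrak a\subseteq\mathfrak e\}.$$
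The displayed group is the stabilizer of the subspace $\{(\xi,\eta)\in\mathfrak a^2:\xi-\eta\in\mathfrak e\}$ in the representation $\Ad\oplus\,1$ on $\mathfrak l^2$. So its Lie algebra is $\mathfrak h=\{\xi:[\xi,\mathfrak a]\subseteq\mathfrak e\}$. We have $\mathfrak d\subseteq\mathfrak h\subseteq\mathfrak a$. The first inclusion gives (a). The second shows that $H$ acts trivially on $\mathfrak h/\mathfrak e$.

Let $H_m$ be the set of products of $m$ commutators of $H$. We claim that $H_m\cap\ker p$ and $H_m\cap\ker\rho$ are finite. For a $C^1$-curve $y$ in $H$, let $\partial y$ be the class of $y^{-1}y'$ in $\mathfrak h/\mathfrak e$. Since $H$ acts trivially on this quotient, $\partial(y_1y_2)=\partial y_1+\partial y_2$. By definable choice, a definable curve $y$ in $H_m$ is a product of commutators of definable curves. So $y^{-1}y'\in\mathfrak e$ at all but finitely many points. As $\mathfrak e$ meets both summands of $\mathfrak l$ trivially, no injective definable curve lies in $H_m\cap\ker p$ or in $H_m\cap\ker\rho$. This proves the claim.

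By Fact \ref{derived} and saturation, there is $r\ge1$ such that $\rho H_r$ is the commutator subgroup of $\rho H$. Put $P=H_r$ and $F=H_{3r}\cap\ker\rho$. Then (b) holds and $PP\subseteq FP$. The set $F$ is finite and closed under conjugation, so it is central, as $H$ is definably connected. This gives (c). It follows that $\dim H_m=\dim P$ for all $m\ge r$.

Suppose that (d) fails. Then there is a continuous definable curve $y(t)$ in $PP$ such that $p\,y(t)$ converges and $\|\rho\,y(t)\|\to\infty$ as $t\to\infty$. Given $c>1$, choose definably $t'>t$ with $\|\rho(y(t)^{-1}y(t'))\|=c$. As $t\to\infty$, the curve $y(t)^{-1}y(t')$ in $H_{4r}$ converges to an element of $\ker p$ whose image under $\rho$ has norm $c$. So $Z=\cl(H_{4r})\cap\ker p$ is infinite. Multiplication maps $Z\times P$ into $\cl(H_{5r})$, and it has finite fibers because $H_{2r}\cap\ker p$ is finite. Hence $\dim\cl(H_{5r})>\dim P$, a contradiction.
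\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a group definable in an o-minimal field, and let $X$ be a non-empty definable subset of a definably compact subset of $G$. Then there is a left invariant measure $\mu$ on the definable subsets of $G$ with $\mu X=1$. In particular, $G$ is definably amenable for compact sets.
\end{theorem}

\begin{proof}
We may assume that $G$ is definably connected. Indeed, write $G$ as a disjoint union of cosets $G^0g_j$, and let $\mu^0$ be a measure on $G^0$ as in the theorem for the set $\bigcup_j(g_jX\cap G^0)$. Then $A\mapsto\sum_j\mu^0(g_jA\cap G^0)$ is left invariant on $G$, and it is positive and finite on $X$.

By Fact \ref{tarski}, it suffices to show that $X$ is not paradoxical for left translations. Suppose it is, and take $H,p,\rho,P,F$ from Lemma \ref{cover}. Then $E=p^{-1}X$ is paradoxical in $H$. So there are $m\ge1$, definable $A_i\subseteq E$ and $g_i\in H$ with
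\begin{equation}\label{lifted}
\sum_i1_{A_i}=(m+1)1_E,\qquad\sum_i1_{g_iA_i}\le m\,1_E .
\end{equation}
Let $\Sigma$ be the finite set of the $g_i$. We call the sets $xP$, $x\in H$, \emph{sheets}.

\medskip\noindent\emph{Claim.} For $x_0\in H$, the set $\Sigma^kx_0P$ is covered by at most $(k+2)^C$ sheets.

\smallskip\noindent\emph{Proof of Claim.} Order $\Sigma$. A product of $k$ elements of $\Sigma$ can be sorted by at most $k^2$ exchanges of adjacent factors, and each exchange introduces one commutator. So by Lemma \ref{cover}(b) and (c), $\Sigma^kx_0P$ is covered by the sets
$$gx_0P^{k^2+1}\subseteq gx_0F^{k^2}P,$$
where $g$ runs through the sorted products. There are at most $(k+1)^{|\Sigma|}$ such products, and $F^{k^2}$ has at most $(k^2+1)^{|F|}$ elements since $F$ is central. This proves the claim.

\medskip
Let $c$ be the maximum of $\dim(E\cap xP)$ over $x\in H$. We thicken these intersections to sets of full dimension in the space $\Mat_n=R^{n^2}$ of matrices. Suppose that $Y\subseteq H$ is definable, has dimension at most $c$, and is covered by finitely many sheets. Then $\rho$ has finite fibers on $Y$. Let $Y^\circ$ be the set of points of $Y$ near which $Y$ is a $C^2$-submanifold of dimension $c$ and $\rho|_Y$ is an immersion. Then $\dim(Y\setminus Y^\circ)<c$. Put
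$$Y^\perp=\{(y,\xi)\in Y^\circ\times\Mat_n:\ \|\xi\|<1,\ \xi\perp\rho(y)^{-1}D\rho(T_yY)\}.$$
This set has dimension at most $n^2$. Let $H$ act on $H\times\Mat_n$ by left translation in the first factor. Then $(gY)^\perp=gY^\perp$. Up to sets of dimension $<n^2$, the operation $Y\mapsto Y^\perp$ preserves inclusions and disjoint unions.

Define $\Theta(y,\xi)=\rho(y)(1+\xi)$, so that $\Theta(gy,\xi)=\rho(g)\Theta(y,\xi)$. Note that left multiplication by $\rho(g)$ has determinant $1$ on $\Mat_n$. Consider the definable family
$$X_x=\Theta\big((E\cap xP)^\perp\big),\qquad x\in H .$$
The differential of $\Theta$ on $Y^\perp$ is invertible at each point $(y,0)$. So $X_x$ has non-empty interior when $\dim(E\cap xP)=c$. If $y,y'\in E\cap xP$, then $y^{-1}y'\in PP\cap p^{-1}(X^{-1}X)$. By Lemma \ref{cover}(d), each $X_x$ therefore lies in the image of a fixed cube under some $\rho(y)$.

Choose $\delta$ with $e^\delta<1+1/m$. Theorem \ref{growth} gives $v$, $x_0$ and $B\subseteq X_{x_0}$ with $\nu_vB>0$ and
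\begin{equation}\label{slow}
\nu_v\big(X_x\cap\rho(\Sigma)^kB\big)\le Ce^{\delta k}\quad\text{for all $x$ and $k$.}
\end{equation}

Let $W\subseteq H\times\Mat_n$ be definable, of dimension at most $n^2$. Outside a subset of $\Mat_n$ of dimension $<n^2$, the function $\eta\mapsto|W\cap\Theta^{-1}\eta|$ is bounded by a natural number, uniformly in definable families. Let $\nu W$ be its integral with respect to $\nu_v$. Then $\nu$ is finitely additive, $H$-invariant, and zero on sets of dimension $<n^2$. Put $B'=(E\cap x_0P)^\perp\cap\Theta^{-1}B$, and for definable $A\subseteq E$ put
$$\mu_kA=\nu\big((A\cap\Sigma^kx_0P)^\perp\cap\Sigma^kB'\big).$$
Each $\mu_k$ is finitely additive, and $\mu_0E\ge\nu_vB>0$. By the invariance of $\nu$, we have $\mu_kA_i\le\mu_{k+1}(g_iA_i)$. So \eqref{lifted} gives $(m+1)\mu_kE\le m\,\mu_{k+1}E$, and hence
$$\mu_kE\ge(1+1/m)^k\,\nu_vB .$$
On the other hand, $\Theta$ maps $(E\cap xP)^\perp\cap\Sigma^kB'$ into $X_x\cap\rho(\Sigma)^kB$. By \eqref{slow} and the claim,
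$$\mu_kE\le C(k+2)^Ce^{\delta k}.$$
These two estimates are incompatible for large $k$.
\end{proof}

\begin{corollary}
Let $G$ be a definably compact group in an o-minimal field. Every non-empty definable subset of $G$ has measure $1$ for some left invariant measure on the definable subsets of $G$.
\end{corollary}

\section{Maps with finite derivative}

In this section we consider isomorphisms $\phi$ for which there is $N\in\mathbb N$ with $\|D\phi\|\le N$ a.e. Since $J\phi=1$, this class is closed under inverses. These maps need not belong to a definable group, but they change shapes only by finite factors. So Proposition \ref{conc} applies directly.

\begin{theorem}\label{lipschitz}
Let $X\subseteq R^d$ be bounded and definable, with non-empty interior. There is a measure $\mu$ on the definable subsets of $R^d$ with $\mu X=1$ that vanishes on sets of dimension $<d$ and is invariant under all isomorphisms with finite derivative.
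\end{theorem}

\begin{proof}
Suppose that \eqref{paradox} holds a.e. for such maps $\phi_i$. Choose a system on $X$, put $v=v(X)$, and take a box in $X$ whose shape $w$ satisfies $v/2\le|w|\le v$. Let $f(r)=\nu_vX[w,r]$. By \eqref{count}, $f(r)\le C(r+1)^d$. The function $f$ is non-decreasing, and by Proposition \ref{conc} it is eventually positive.

Up to a set of dimension $<d$, the set $X[w,r]$ is covered by at most $C(r+1)^d$ boxes $\beta$ of the system, whose shapes $t$ satisfy $\Delta(t,w)\le2^r$. For the system constructed in Lemma \ref{systems}, the boxes form a definable family. Each $\phi_i\circ\beta$ is a chart of shape $t$, with a uniform constant, and $X[t,j]\subseteq X[w,r+j]$. Proposition \ref{conc} therefore gives
$$(m+1)f(r)=\sum_i\nu_v\big(\phi_i(A_i\cap X[w,r])\big)\le m\,f(r+j)+C(r+1)^d\,2^{-j/(d+2)} .$$
Take $r=k^2$ and $j=2k+1$. The last term tends to $0$, so $f(k^2)$ grows exponentially in $k$. This contradicts the polynomial bound on $f$, and Fact \ref{tarski} finishes the proof.
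\end{proof}

\end{document}
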